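\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Fc}{\mathcal F}
\newcommand{\pp}{\mathsf P}
\newcommand{\Q}{\mathsf Q}
\newcommand{\qe}{\mathsf e}
\newcommand{\rep}{\mathsf R}
\newcommand{\eps}{\varepsilon}
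\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\vmu}{\vec{\boldsymbol\mu}}
\newcommand{\vnu}{\vec{\boldsymbol\nu}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\law}{law}

\title{Sharp Convergence Rates for the Computation of\\ Martingale Optimal Transport Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo and Ob{\l}\'oj approximate the \emph{martingale optimal transport} (\textsf{MOT}) problem by linear programs in which the marginals are discretized and the martingale condition is relaxed by $\eps$. They obtain a rate for one step, one asset and smooth payoffs. We determine the worst-case rate for Lipschitz payoffs, any number of steps, and any number of assets with prescribed one-dimensional marginals. It is $\inf_n\{n\eps+\qe_n\}$, where $\qe_n$ is the $n$-point quantization error of the marginals, and it is $O(\sqrt\eps)$ once a moment of order greater than one is finite. The same modulus controls the dependence of the \textsf{MOT} value on the marginals, and it leads to deterministic and random schemes of optimal order. When the joint laws in $\R^d$, $d\ge2$, are prescribed, we show that the convergence can be arbitrarily slow, even for irreducible marginals with compact support. It is linear for irreducible marginals with strictly nested supports, and almost linear for Bachelier and Black--Scholes marginals. In particular, a recent H\"older estimate of Mattesini and Wiesel improves to a Lipschitz estimate.
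\end{abstract}

\noindent\emph{MSC 2020:} Primary 49M25, 60G42; secondary 49Q22, 90C08.

\noindent\emph{Keywords:} martingale optimal transport, martingale relaxation, convergence rate, stability, quantization, duality.

\section{Introduction}

An optimal transport problem asks for a joint law with prescribed marginals which optimizes the expectation of a given function. In the \emph{martingale optimal transport} (\textsf{MOT}) problem, this law must also be that of a martingale. For two marginals $\mu$ and $\nu$ on $\R$, one maximizes $\int c\,d\P$ over the couplings $\P(dx,dy)=\mu(dx)\P_x(dy)$ of $\mu$ and $\nu$ such that
\[
\int y\,\P_x(dy)=x\qquad\text{for $\mu$-a.e. }x.
\]
The value is the highest price of the option $c$ that is compatible with the quoted call prices, see Beiglb\"ock et al.\ \cite{BHLP}.

For finitely supported marginals this is a \emph{linear programming} (\textsf{LP}) problem. Guo and Ob{\l}\'oj \cite{GO} reduce the general case to this one by discretizing the marginals with accuracy $\eps$ and allowing an error $\eps$ in the martingale condition. Their main result, \cite[Theorem 2.2]{GO}, says that the values converge as $\eps\to0$, for Lipschitz payoffs, any number $N$ of dates and any dimension $d$. Its proof uses compactness and gives no rate. For $N=2$, $d=1$ and bounded $\partial^2_{yy}c$, \cite[Theorem 2.5]{GO} bounds the error by a multiple of
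\begin{equation}\label{eq:GOrate}
\inf_{R>0}\Big\{(R+1)\eps+\int\big((|y|-R)^+\big)^2\,\nu(dy)\Big\}.
\end{equation}
This is $O(\eps^{(\theta-2)/(\theta-1)})$ if $\nu$ has a moment of order $\theta>2$.

The rate is closely tied to the stability of the \textsf{MOT} value with respect to the marginals. Later work on these questions is of three kinds.
\begin{enumerate}
\item For one step on the line, continuity of the value was proved by Backhoff-Veraguas and Pammer \cite{BP} and by Wiesel \cite{W}. Beiglb\"ock et al.\ \cite{BJMP} approximate arbitrary martingale couplings, and Jourdain and Pammer \cite{JP} allow additional information at the first date. These results are qualitative.
\item For $d\ge2$, Br\"uckerhoff and Juillet \cite{BJ} showed that the value is not continuous. Mattesini and Wiesel \cite{MW} recover continuity for one step and nondegenerate targets, assuming that some martingale coupling has a density with respect to $\mu\otimes\nu$ that is uniformly bounded above and below. They obtain the H\"older exponent $(1-1/\theta)/2$ under a moment of order $\theta>1$, and $1/2$ for bounded supports.
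\item Linear bounds are known if the dual problem is assumed to have Lipschitz or bounded solutions, see De March \cite[Proposition 5.1]{DM} and, for a penalized problem, Bayraktar et al.\ \cite{BDHN}.
\end{enumerate}

We make the convergence theorem of \cite{GO} quantitative for every $N$. For $d=1$ we need no hypothesis beyond those of that theorem, and we give a matching lower bound for every marginal law. The same bound holds for any number of assets when only the law of each asset is prescribed, which is what call prices provide \cite{Lim,EGLO}. The difficulty with several steps is that correcting the martingale condition at one date disturbs it at the next, so that iterating a square-root estimate gives only the exponent $2^{-(N-1)}$. We prove a one-step estimate in which the error inherited from earlier dates enters linearly, with coefficient one. When the joint laws in $\R^d$ are prescribed and $d\ge2$, we show that no general rate exists, and we give conditions for a linear or almost linear rate.

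After fixing the setting below, we state the results in Section \ref{sec:main}. Section \ref{sec:num} applies them to two discretizations and contains examples. The proofs are in Section \ref{sec:proofs}, with auxiliary arguments in Appendix \ref{sec:app}. Section \ref{sec:summary} lists what remains open.

\subsection{Preliminaries}

Euclidean spaces carry the $\ell_1$ norm $|\cdot|$, whose dual norm is $|\cdot|_\infty$. Let $\Pc(\R^d)$ be the set of probability measures with a finite first moment, $\Wc$ the Wasserstein distance of order one, and $\preceq$ the convex order. Let $(S_k)_{1\le k\le N}$ be the coordinate process on $(\R^d)^N$, $N\ge2$, and $(\Fc_k)$ its filtration. As in \cite{GO}, we call $\P$ an \emph{$\eps$-approximating martingale measure} if
\[
\E_\P\big|\E_\P[S_{k+1}\,|\,\Fc_k]-S_k\big|\le\eps,\qquad k=1,\dots,N-1 .
\]

We use two kinds of constraints. For \emph{joint marginals} $\bmu=(\mu_k)\in\Pc(\R^d)^N$, let $\Mc_\eps(\bmu)$ be the set of these measures under which $S_k\sim\mu_k$ for all $k$. For \emph{single-asset marginals} $\vmu=(\mu_{k,i})\in\Pc(\R)^{N\times d}$, define $\Mc_\eps(\vmu)$ by requiring $S_k^i\sim\mu_{k,i}$ instead. The two settings coincide when $d=1$. Put
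\[
\pp_\eps(\bmu):=\sup_{\P\in\Mc_\eps(\bmu)}\E_\P[c],\qquad
\pp_\eps(\vmu):=\sup_{\P\in\Mc_\eps(\vmu)}\E_\P[c],
\]
and omit the subscript when $\eps=0$. The marginals are \emph{ordered} if they increase in $k$ for $\preceq$. By Strassen's theorem \cite{Strassen}, this holds exactly when $\Mc(\bmu)$, respectively $\Mc(\vmu)$, is nonempty. We write $\Wc^\oplus$ for the sum of the distances $\Wc$ between corresponding marginals.

Throughout, the payoff $c$ is $L$-Lipschitz. By \cite[Proposition 4.2]{GO}, with $r=\Wc^\oplus(\bmu,\bnu)$,
\begin{equation}\label{eq:transfer}
\pp_\eps(\bmu)\le\pp_{\eps+r}(\bnu)+Lr .
\end{equation}
Hence, if $\bmu$ is ordered and $r\le\eps$,
\begin{equation}\label{eq:reduce}
|\pp_\eps(\bnu)-\pp(\bmu)|\le \pp_{2\eps}(\bmu)-\pp(\bmu)+L\eps .
\end{equation}

\medskip\noindent\textbf{Notations.}
\begin{itemize}
\item We write $\alpha(f):=\int f\,d\alpha$. The largest convex minorant of $g$ is $g^\circ$, and $d_G$ is the distance to a set $G$.
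\item The total variation distance is $\sup_A|\P[A]-\P'[A]|$.
\item For $\alpha,\beta\in\Pc(\R)$, the uniform distance between potential functions is
\[
\Zc(\alpha,\beta):=\sup_{t\in\R}\Big|\int|y-t|\,(\alpha-\beta)(dy)\Big|\le\Wc(\alpha,\beta).
\]
\end{itemize}

\section{Main results}\label{sec:main}

We begin with single-asset marginals. The rate is expressed through the quantization error, for which we refer to Graf and Luschgy \cite{GL}.

\begin{definition}
For $\nu\in\Pc(\R)$, $n\ge1$ and $\eps\ge0$, let
\[
\qe_n(\nu):=\inf\big\{\nu(d_G):\ G\subset\R,\ 1\le\#G\le n\big\},\qquad
\Q_\nu(\eps):=\inf_{n\ge1}\big\{n\eps+\qe_n(\nu)\big\}.
\]
For single-asset marginals, let $\Q_{\vmu}:=\sum_{k,i}\Q_{\mu_{k,i}}$.
\end{definition}

Since $\qe_n(\nu)\to0$, one always has $\Q_\nu(\eps)\to0$ as $\eps\to0$.

\begin{theorem}\label{thm:main}
Let $N\ge2$, $d\ge1$, and let $\vmu$ be ordered.

\noindent{\rm(i)} For every $\vnu$ and every $\eps\ge\Wc^\oplus(\vnu,\vmu)$,
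\[
-L\eps\ \le\ \pp_\eps(\vnu)-\pp(\vmu)\ \le\ 10NL\,\Q_{\vmu}(\eps).
\]
{\rm(ii)} If $\vnu$ is ordered and $\eps\ge\max_{k,i}\Zc(\nu_{k,i},\mu_{k,i})$, then
\[
|\pp(\vnu)-\pp(\vmu)|\le 30NL\,\Q_{\vmu}(\eps).
\]
{\rm(iii)} If $\int|y|^\theta\mu_{N,i}(dy)\le s^\theta$ for some $\theta>1$, $s>0$ and all $i$, then
\[
\Q_{\vmu}(\eps)\le4Nd\,\big(\eps+\sqrt{\theta s\eps/(\theta-1)}\big).
\]
\end{theorem}

The modulus cannot be improved, whatever the marginal law.

\begin{theorem}\label{thm:lower}
Let $d=1$, $\nu\in\Pc(\R)$, $\bmu=(\nu,\dots,\nu)$ and $c=|x_2-x_1|$. Then
\[
\pp_\eps(\bmu)-\pp(\bmu)\ge\tfrac14\Q_\nu(\eps)\qquad\text{for }0<\eps\le\qe_1(\nu).
\]
\end{theorem}

\begin{remark}
(i) The uniform law on $[0,1]$ has $\qe_n=1/(4n)$, so $\Q_\nu(\eps)\ge\sqrt\eps$. Thus the exponent $1/2$ is optimal even for bounded supports.

(ii) First moments alone give no universal rate. Let $(a_j)_{j\ge1}\subset[0,1]$ be nonincreasing and summable, and let $\nu$ have mass $a_j3^{-j}$ at $3^j$ and the rest at $0$. The intervals $3^j(\frac23,\frac43)$ are disjoint, so $\qe_n(\nu)\ge\frac13\sum_{j>n}a_j$. Hence $\Q_\nu(\eps)\ge\min\{1,\qe_{\lceil1/\eps\rceil}(\nu)\}$ can tend to zero arbitrarily slowly.

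(iii) Lower bounds on $\pp_\eps(\bmu)-\pp(\bmu)$ apply to the \textsf{LP} scheme too. Indeed, $\eps\mapsto\pp_\eps(\bmu)$ is concave, so \eqref{eq:transfer} gives $\liminf_{\bnu\to\bmu}\pp_\eps(\bnu)\ge\pp_\eps(\bmu)$ for $\eps>0$.

(iv) For $N=2$, $d=1$ and bounded supports, the upper bound $O(\sqrt\eps)$ can also be obtained from the proof of \eqref{eq:GOrate} by mollifying $c$, in the manner of \cite[Remark 4.6]{GO}.
\end{remark}

For $N\ge3$, smoothness of the payoff does not improve the exponent $1/2$, see Example \ref{ex:three}. For one step it does, and the next result gives the sharp exponent in the setting of \eqref{eq:GOrate}.

\begin{theorem}\label{thm:smooth}
Let $N=2$, $d=1$, $\mu\preceq\nu$ and $|\partial^2_{yy}c|\le L$. If $\Wc^\oplus((\mu',\nu'),(\mu,\nu))\le\eps\le1$, then, with a universal constant $C$,
\[
|\pp_\eps(\mu',\nu')-\pp(\mu,\nu)|\le CL\inf_{R>0}\Big\{(R+1)\eps+\int(|y|-R)^+\,\nu(dy)\Big\}.
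\]
If $\nu$ has a moment of order $\theta>1$, the left-hand side is $O(\eps^{\theta/(\theta+1)})$. This exponent is optimal for every $\theta>1$.
\end{theorem}

We now turn to joint marginals in $\R^d$.

\begin{definition}\label{def:pairs}
Let $\mu\preceq\nu$ in $\Pc(\R^d)$, and let $U$ be the interior of the convex hull of $\supp\nu$. The pair is \emph{irreducible} if some $\pi\in\Mc(\mu,\nu)$ satisfies $\nu\ll\pi_x$ for $\mu$-a.e.\ $x$. An irreducible pair is called
\begin{itemize}
\item[(a)] \emph{nested} if $\mu[K]=1$ for some compact $K\subset U$;
\item[(b)] \emph{dispersive} if $2\mu\le\nu$ outside some compact $K\subset U$, and there is $A<\infty$ with the following property: for each of the $2d$ signed coordinate vectors $e$, there is a Borel function $r_e\ge0$ such that the image of $\mu$ under $x\mapsto x+r_e(x)e$ is at most $A\nu$. In this case we set $\beta(t):=\mu[\min_er_e<t]$.
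\end{itemize}
\end{definition}

Irreducibility alone does not yield a rate.

\begin{theorem}\label{thm:slow}
Let $N=d=2$, and let $w:(0,1]\to(0,\infty)$ be nondecreasing with $w(0+)=0$. There is an irreducible pair $(\mu,\nu)$ on $[-3,3]^2$ such that, for the payoff equal to $(x_1-y_1)^4$ on the supports,
\[
\pp_\eps(\mu,\nu)-\pp(\mu,\nu)\ge w(\eps)\qquad\text{for all small }\eps>0 .
\]
\end{theorem}

\begin{theorem}\label{thm:joint}
Let $N\ge2$, $d\ge1$, and let $\bmu$ be ordered. Below, $C$ depends only on $\bmu$ and on the data in Definition \ref{def:pairs}.

\noindent{\rm(i)} If every pair $(\mu_k,\mu_{k+1})$ is nested, then each $\P\in\Mc_\eps(\bmu)$ is within total variation distance $C\eps$ of $\Mc(\bmu)$, and
\[
|\pp_\eps(\bnu)-\pp(\bmu)|\le CL\eps\qquad\text{whenever }\Wc^\oplus(\bnu,\bmu)\le\eps .
\]
{\rm(ii)} If every pair $(\mu_k,\mu_{k+1})$ is dispersive, with function $\beta_k$, and $0<\eps\le1/2$, then each $\P\in\Mc_\eps(\bmu)$ is within total variation distance
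\[
C\inf_{0<t\le1}\Big\{\frac{\eps\log(1/\eps)}{t}+\sum_{k}\beta_k(t)\Big\}
\]
of $\Mc(\bmu)$.
\end{theorem}

By concavity in $\eps$, no rate better than linear is possible unless the martingale condition has no effect on the value. Part (ii) gives the error $O(\eps\log^{3/2}(1/\eps))$ for Bachelier marginals, and $O(\eps^\gamma)$ for every $\gamma<1$ for Black--Scholes marginals, see Example \ref{ex:BS}.

Under the assumption of \cite{MW} the constant is explicit. Let $\sigma(\nu)$ be the infimum of $\nu(|\ell|)$ over affine functions $\ell$ with $|\nabla\ell|_\infty=1$.

\begin{corollary}\label{cor:MW}
Fix $\kappa\in(0,1)$ and $s,M>0$. Consider the pairs $(\mu,\nu)$ on $\R^d$ such that $\sigma(\nu)\ge s$, $\int|y|\,\nu(dy)\le M$, and some $\pi\in\Mc(\mu,\nu)$ satisfies $\kappa\nu\le\pi_x\le\kappa^{-1}\nu$ for $\mu$-a.e.\ $x$. Any two such pairs satisfy
\[
|\pp(\mu',\nu')-\pp(\mu,\nu)|\le L\Big(1+\frac{6M}{\kappa^4s}\Big)\,\Wc^\oplus\big((\mu',\nu'),(\mu,\nu)\big).
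\]
\end{corollary}

The function $\sigma$ is $1$-Lipschitz for $\Wc$, and $\sigma(\nu)>0$ if $\nu$ is not carried by a hyperplane. The density bounds pass to limits, as shown in \cite{MW}. So the exponents $(1-1/\theta)/2$ and $1/2$ in the main theorem of \cite{MW} can be replaced by $1$, and no higher moment is needed.

\section{Numerical schemes: discretization with optimal error}\label{sec:num}

\subsection{Deterministic discretization}

Combining $\Wc\approx1/n$ with the exponent $1/2$ suggests an error $n^{-1/2}$ for marginals with $n$ atoms. One can do better, because Theorem \ref{thm:main}(ii) involves only $\Zc$, which can be of order $n^{-2}$. We average quantile functions over a common partition. For intervals of equal length this construction is due to Baker \cite{Baker}.

\begin{proposition}\label{prop:det}
Let $\vmu$ be ordered, and let $G_{k,i}$ be sets of at most $n$ points with $\mu_{k,i}(d_{G_{k,i}})\le a$ for all $k,i$. There are ordered marginals $\vmu^n$, each with at most $2Nn$ atoms, such that for every $L$-Lipschitz payoff
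\[
|\pp(\vmu^n)-\pp(\vmu)|\le90N^2dL\,a .
\]
\end{proposition}

\begin{proof}
Fix $i$, drop it from the notation, and let $q_k$ be the quantile function of $\mu_k$. With at most $n-1$ cuts, divide $(0,1)$ into intervals on each of which the values of $q_k$ have a common nearest point in $G_k$. With at most $n-1$ further cuts, ensure that $\int_Id_{G_k}(q_k)\le a/n$ on each interval $I$. Using the cuts of all dates gives a partition into at most $2Nn$ intervals. Let $m_{k,I}$ be the average of $q_k$ on $I$, and set $\mu_k^n:=\sum_I|I|\delta_{m_{k,I}}$.

The relation $\mu_k\preceq\mu_{k+1}$ means that $\int_0^tq_k\ge\int_0^tq_{k+1}$ for all $t$, with equality at $t=1$. Passing to $\mu_k^n$ interpolates these functions linearly at common nodes, so the order is preserved.

For $t\in\R$, the function $q_k-t$ changes sign inside at most one interval $I$, and only that interval contributes to $\int|y-t|\,(\mu_k-\mu_k^n)(dy)$. If $g\in G_k$ is its nearest point, the contribution is at most
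\[
\int_I|q_k-m_{k,I}|\le2\int_I|q_k-g|\le2a/n
\]
in absolute value. Thus $\Zc(\mu_k^n,\mu_k)\le2a/n$. As $\Q_{\mu_k}(2a/n)\le3a$, Theorem \ref{thm:main}(ii) concludes.
\end{proof}

Under a moment of order $\theta>1$, the explicit grids of Lemma \ref{lem:grid} give $a=O(1/n)$. The \textsf{LP} problem $\pp(\vmu^n)$ then has error $O(1/n)$, for all $N$ and $d$. This order is optimal. If $\mu_{k,i}$ is replaced by any law on a set $G$ of $m$ points, the payoff $d_G(x_k^i)$ has error at least $\qe_m(\mu_{k,i})$.

\subsection{Random discretization}

Let $\hat{\bmu}^n$ consist of the empirical measures of $n$ independent samples from each $\mu_{k,i}$. Let $F_{k,i}$ be the distribution function of $\mu_{k,i}$, and $J:=\sum_{k,i}\int\sqrt{F_{k,i}(1-F_{k,i})}\,dy$.

\begin{proposition}\label{prop:rand}
{\rm(i)} Let $\vmu$ be ordered, with moments of some order $\theta>2$. Fix $\alpha\in(0,1)$ and set $\eps_n:=J/(\alpha\sqrt n)$. There is $C$ such that, for each $n$, $|\pp_{\eps_n}(\hat{\bmu}^n)-\pp(\vmu)|\le Cn^{-1/4}$ with probability at least $1-\alpha$.

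\noindent{\rm(ii)} Let $N=2$, $d=1$ and $c=|y-x|$. There is $a>0$ such that every estimator of $\pp(\mu,\nu)$ based on these samples has error at least $an^{-1/4}$, with probability at least $1/4$, for some $\mu\preceq\nu$ on $[0,1]$.
\end{proposition}

\begin{proof}
(i) On the line, $\Wc$ is the $L^1$ distance between distribution functions. Hence $\E\,\Wc^\oplus(\hat{\bmu}^n,\vmu)\le J/\sqrt n$, and $J<\infty$ because $\theta>2$. Apply Markov's inequality and Theorem \ref{thm:main}.

(ii) Let $X$ have the uniform law $\mu$ on $[0,1]$. For $|h|\le1/2$, let $\nu_h$ be the law of $X\pm hX(1-X)$, with an independent fair sign. Both maps are diffeomorphisms of $[0,1]$. So the density of $\nu_h$ is smooth in $(y,h)$, even in $h$, and equal to $1$ at $h=0$; it is therefore $1+O(h^2)$ uniformly. For $h=12an^{-1/4}$ with $a$ small, Pinsker's inequality shows that $\nu_h^{\otimes n}$ and $\mu^{\otimes n}$ are within total variation distance $1/2$. On the other hand, $\pp(\mu,\mu)=0$ and $\pp(\mu,\nu_h)\ge h/6$. Hence the probabilities of an error of at least $h/12$ in these two models add up to at least $1/2$.
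\end{proof}

Since $\Wc(\nu_h,\mu)=O(h^2)$, the same pairs show that the exponent $1/2$ is optimal in Theorem \ref{thm:main}(ii).

\subsection{Examples}

\begin{example}[Three dates and a polynomial payoff]\label{ex:three}
Let $0<h\le1/2$. Take $X_2$ uniform on $[0,1]$ and fair signs $\eta,\eta'$, all independent. Set $X_1:=X_2+\eta h$ if this point lies in $[0,1]$, and $X_1:=X_2$ otherwise. Set $X_3:=X_2+\eta'\one_{\{\eta=1\}}$. The law of $(X_1,X_2)$ is symmetric, so $X_1$ is uniform and $\E|\E[X_2|X_1]-X_1|=h^2$. The marginals $\bmu$ are ordered and do not depend on $h$, and the law of $X$ lies in $\Mc_{h^2}(\bmu)$.

Let $c=(x_1-x_2)(x_3-x_2)^2$ on the supports. As $\mu_1=\mu_2$, every measure in $\Mc(\bmu)$ has $S_1=S_2$, so $\pp(\bmu)=0$. But $\E\,c(X)=h(1-h)/2$. Thus $\pp_\eps(\bmu)-\pp(\bmu)\ge\sqrt\eps/4$ for $\eps\le1/4$.
\end{example}

\begin{example}[One step and heavy tails]\label{ex:tails}
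Let $q>\theta$, and let $\mu=\nu$ have masses $m_j$ proportional to $j^{-q-1}$ at the integers $j\ge1$. Its moment of order $\theta$ is finite. Take $c=\sin^2(\pi(y-x)/2)$, so that $\pp(\nu,\nu)=0$. Put mass $m_n/2$ on $(j,j+1)$ and on $(j+1,j)$ for $1\le j<n$, and put the remaining mass on the diagonal. The martingale condition fails only at $1$ and $n$, and this coupling lies in $\Mc_\eps(\nu,\nu)$ for $\eps=m_n$. Its payoff is $(n-1)m_n$, which is of order $\eps^{q/(q+1)}$. Letting $q\downarrow\theta$ proves the last assertion of Theorem \ref{thm:smooth}.
\end{example}

\begin{example}[Bachelier and Black--Scholes marginals]\label{ex:BS}
Let $\Sigma_1$ and all $\Sigma_{k+1}-\Sigma_k$ be positive definite, and let $\Gamma_k\sim\mathcal N(0,\Sigma_k)$. Let $\mu_k$ be the law of $s_0+\Gamma_k$, or the law of $(s_0^i\exp(\Gamma_k^i-\Sigma_k^{ii}/2))_{i\le d}$ with $s_0^i>0$. The usual transition kernels show that consecutive pairs are irreducible.

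The ratio of a Gaussian density with covariance $\Sigma_k$ to one with covariance $\Sigma_{k+1}$ tends to zero at infinity, whatever the means. Hence the pairs are dispersive. In the first model take $r_e=1$, so that $\beta_k(1)=0$. In the second, take the maps which double or halve one coordinate. These are translations in logarithmic coordinates, and $\beta_k(t)\le\mu_k[\min_ix_i<2t]=O(t^q)$ for every $q$.

If two laws with marginals $\bmu$ are at total variation distance at most $v$, their expected payoffs differ by at most $2L\sum_k\{Rv+\int(|x|-R)^+\mu_k(dx)\}$, for any $R>0$. This is $O(v\sqrt{\log(1/v)})$ in the first model, and $O(v^\gamma)$ for all $\gamma<1$ in the second. Theorem \ref{thm:joint}(ii) and \eqref{eq:reduce} now bound the error of the scheme by $O(\eps\log^{3/2}(1/\eps))$ and by $O(\eps^\gamma)$ for all $\gamma<1$, respectively.
\end{example}

\section{Proofs}\label{sec:proofs}

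We use duality in two forms. The first is \cite[Theorem 4.1]{GO}. For $N=2$, $d=1$, $\mu\preceq\nu$ and $\eps\ge0$, it states that
\begin{equation}\label{eq:dual}
\pp_\eps(\mu,\nu)=\inf\big\{\mu(\varphi)+\nu(\psi)+\eps\|H\|_\infty:\ \varphi(x)+\psi(y)+H(x)(y-x)\ge c(x,y)\big\},
\end{equation}
where $\varphi,\psi$ are Lipschitz and $H$ is bounded and measurable.

The second concerns the correction of one step. Let $\mu\preceq\nu$ in $\Pc(\R^d)$. Let $V$ be a random vector, which represents the past, and let $X$ be a subvector of $V$ with law $\mu$. Let $Z$ be an integrable random vector in $\R^d$, with conditional law $p_V$ and conditional mean $B:=\E[Z|V]$. For $\rho(z,y)=|z-y|$ or $\rho(z,y)=\one_{\{z\ne y\}}$, set
\begin{equation}\label{eq:repair}
\rep_\rho:=\inf\big\{\E\,\rho(Z,Y):\ Y\sim\nu,\ \E[Y|V]=X\big\},
\end{equation}
where the infimum is over laws of $(V,Z,Y)$ which extend that of $(V,Z)$. For a function $\psi$ and $x\in\R^d$, let $\Uc_\rho(\psi,x)$ be the set of continuous $u$ such that $|u(z)-u(y)|\le\rho(z,y)$ for all $z,y$, and such that for some $h\in\R^d$
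\[
u(y)+h\cdot(y-x)\le\psi(y)\qquad\text{for all }y .
\]

\begin{lemma}\label{lem:dual}
The infimum in \eqref{eq:repair} is attained. Suppose that for every continuous $\psi$ that is bounded below and has linear growth, there is an integrable random variable $\Psi$ with
\[
\sup_{u\in\Uc_\rho(\psi,X)}p_V(u)\le\Psi\quad\text{a.s.}\qquad\text{and}\qquad\E\Psi\le\nu(\psi)+a .
\]
Then $\rep_\rho\le a$.
\end{lemma}

The proof is the minimax argument of \cite{BHLP} and is given in Appendix \ref{sec:app}.

\subsection{Convergence rate analysis: single-asset marginals}

We first record some facts on $\Zc$. A convex $\Lambda$-Lipschitz function on $\R$ can be written as $f(y)=a+by+\frac12\int(|y-t|-|t|)f''(dt)$, with $|b|+\frac12f''(\R)\le\Lambda$. Letting $t\to-\infty$ in the definition of $\Zc$ shows that the means of $\alpha$ and $\beta$ differ by at most $\Zc(\alpha,\beta)$. Therefore
\begin{equation}\label{eq:Zconvex}
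|\alpha(f)-\beta(f)|\le\Lambda\,\Zc(\alpha,\beta).
\end{equation}

Let $G\subset\R$ have at most $n$ points, and set $\phi_G(y):=\sum_{g\in G}|y-g|$. Up to a constant, $d_G$ is $\phi_G$ minus the analogous sum over the midpoints of consecutive points of $G$. Hence
\begin{equation}\label{eq:ZdG}
|\alpha(d_G)-\beta(d_G)|\le2n\,\Zc(\alpha,\beta).
\end{equation}
For a $1$-Lipschitz $u$, let $u^G$ equal $u$ on $G$, be affine on the bounded gaps of $G$, and be constant on the two unbounded ones. Then $u^G$ is $1$-Lipschitz and $|u-u^G|\le2d_G$. Also $u^G=\mathrm{const}+\sum_gw_g|\cdot-g|$ with $|w_g|\le1$, so both functions $\phi_G\pm u^G$ are convex.

If $\Zc(\alpha,\nu)\le\eps$, these facts give $|\alpha(u)-\nu(u)|\le5n\eps+4\nu(d_G)$ and $\qe_n(\alpha)\le\qe_n(\nu)+2n\eps$. Thus
\begin{equation}\label{eq:ZW}
\Wc(\alpha,\nu)\le5\Q_\nu(\eps)\qquad\text{and}\qquad\Q_\alpha(\eps)\le3\Q_\nu(\eps).
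\end{equation}

The next lemma is the property of the real line on which the argument rests. Its first part is familiar from isotonic regression.

\begin{lemma}\label{lem:env}
Let $g:\R\to\R$ be continuous with $g(y)/|y|\to\infty$ as $|y|\to\infty$, and let $v$ be $\Lambda$-Lipschitz. Then $D:=(g+v)^\circ-g^\circ$ is $\Lambda$-Lipschitz. If $v$ is convex, so is $D$.
\end{lemma}

\begin{proof}
The function $g^\circ$ is superlinear, and it is affine on each component of the open set $\{g^\circ<g\}$. These components are therefore bounded. So every supporting line of $g^\circ$ at a point $x$ meets the graph of $g$ at some point $\le x$ and at some point $\ge x$. The same holds for $g+v$.

Let $x<x'$. Let $\ell_1$ support $(g+v)^\circ$ at $x$, and let $\ell_0$ support $g^\circ$ at $x'$. Choose $a\le x$ with $\ell_1(a)=g(a)+v(a)$, and $b\ge x'$ with $\ell_0(b)=g(b)$. Then
\[
(\ell_1-\ell_0)(a)\ge v(a),\qquad(\ell_1-\ell_0)(b)\le v(b),
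\]
so $\ell_1-\ell_0$ has slope at most $\Lambda$. Letting $x'\downarrow x$ shows that the right derivative of $D$ is at most $\Lambda$. Exchanging $g$ and $g+v$ gives the lower bound $-\Lambda$.

Now let $v$ be convex. Then $g^\circ+v\le(g+v)^\circ\le g+v$, so $D\ge v$, with equality on $\{g^\circ=g\}$. At a point of that set, a supporting line of $v$ also supports $D$. Let $x$ lie instead in a component $(a,b)$ of $\{g^\circ<g\}$. Then $D$ is convex on $[a,b]$. Let $\ell$ support this restriction at $x$. The convex function $v-\ell$ is $\le0$ at $x$ and $\ge0$ at $a$ and $b$, so it is $\ge0$ outside $(a,b)$. Hence $\ell\le D$ on $\R$. Thus $D$ has a supporting line at every point.
\end{proof}

We now split a dual function into a convex part, which the convex order allows us to discard, and a part of controlled curvature. Normalizing dual functions by convex functions is an idea of Beiglb\"ock, Lim and Ob{\l}\'oj \cite{BLO}, on which \eqref{eq:GOrate} also relies. For our purpose, the splitting must not depend on the payoff, and $|x-b|$ must appear below with coefficient $1$ rather than $\Lambda$.

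\begin{lemma}\label{lem:split}
Let $\mu\preceq\nu$ in $\Pc(\R)$ and $\eta>0$. Let $\psi$ be continuous with linear growth, and let $\phi$ be convex and $\Lambda$-Lipschitz. There are convex functions $\chi,\xi,\zeta$ such that $\chi\in L^1(\mu)$, $\xi$ is $\Lambda$-Lipschitz, $\zeta$ is $2\Lambda$-Lipschitz,
\begin{equation}\label{eq:split1}
\mu(\chi)+\nu(\zeta-\phi)\le\nu(\psi)+\eta,
\end{equation}
and the following holds. If $x\in\R$, $p\in\Pc(\R)$ has mean $b$, $u\in\Uc_{|\cdot|}(\psi,x)$, and $\phi\pm u$ are both convex, then
\begin{equation}\label{eq:split2}
p(u)\le|x-b|+\chi(x)+\xi(x)-\xi(b)+p(\zeta-\phi).
\end{equation}
\end{lemma}

\begin{proof}
By the de la Vall\'ee Poussin criterion, there is a continuous superlinear $g\ge\psi$ with $\nu(g)\le\nu(\psi)+\eta$. Set
\[
\chi:=(g-\phi)^\circ,\qquad\xi:=g^\circ-\chi,\qquad\zeta:=(g+\phi)^\circ-\chi .
\]
Lemma \ref{lem:env} gives the convexity and the Lipschitz bounds of $\xi$ and $\zeta$. The convex function $\chi$ is $\nu$-integrable, so $\mu(\chi)\le\nu(\chi)$. As $\chi+\zeta-\phi\le g$, we get \eqref{eq:split1}.

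Given $u$, put $D:=(g-u)^\circ-\chi$. It has four properties.
\begin{itemize}
\item $D$ is convex, by Lemma \ref{lem:env}, since $\phi-u$ is convex.
\item $D-\xi=(g-u)^\circ-g^\circ$ is $1$-Lipschitz, by the same lemma.
\item $D\le\zeta-\phi-u$, since $(g-u)^\circ+(\phi+u)$ is a convex minorant of $g+\phi$.
\item $\chi(x)+D(x)\ge0$, since $g-u$ has an affine minorant which vanishes at $x$.
\end{itemize}
By the second and the fourth, $0\le\chi(x)+D(b)+|x-b|+\xi(x)-\xi(b)$. By the first and the third, $D(b)\le p(D)\le p(\zeta-\phi)-p(u)$. This proves \eqref{eq:split2}.
\end{proof}

The resulting one-step estimate is in the spirit of the martingale rearrangements of \cite{W,JM}.

\begin{proposition}\label{prop:step}
In \eqref{eq:repair}, let $d=1$, $\delta_1:=\Zc(\law B,\mu)$ and $\delta_2:=\Zc(\law Z,\nu)$. For every $n\ge1$,
\[
\rep_{|\cdot|}\le\E|X-B|+n(\delta_1+7\delta_2)+4\qe_n(\nu).
\]
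\end{proposition}

\begin{proof}
Fix $\psi$ as in Lemma \ref{lem:dual}, a set $G$ of at most $n$ points, and $\eta>0$. Apply Lemma \ref{lem:split} to $\psi+2d_G$ and $\phi=\phi_G$, with $\Lambda=n$. If $u\in\Uc_{|\cdot|}(\psi,X)$, then $u^G\in\Uc_{|\cdot|}(\psi+2d_G,X)$ and $u\le u^G+2d_G$. So \eqref{eq:split2} gives
\[
p_V(u)\le\Psi:=|X-B|+\chi(X)+\xi(X)-\xi(B)+p_V(\zeta-\phi+2d_G).
\]
By \eqref{eq:Zconvex}, $\E[\xi(X)-\xi(B)]\le n\delta_1$. By \eqref{eq:Zconvex} and \eqref{eq:ZdG},
\[
\E\,(\zeta-\phi+2d_G)(Z)\le\nu(\zeta-\phi+2d_G)+(2n+n+4n)\delta_2 .
\]
With \eqref{eq:split1}, we obtain
\[
\E\Psi\le\nu(\psi)+\E|X-B|+n(\delta_1+7\delta_2)+4\nu(d_G)+\eta .
\]
Apply Lemma \ref{lem:dual} and take the infimum over $G$ and $\eta$.
\end{proof}

The factor $n$ multiplies only distances between \emph{laws}. Corrections at earlier dates move $X$ but do not change its law, so their size is not amplified.

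\begin{proposition}\label{prop:multi}
Let $\vmu$ be ordered, and let $\Zc(\nu_{k,i},\mu_{k,i})\le\eps$ for all $k,i$. If $(X_1,\dots,X_N)$ has law in $\Mc_\eps(\vnu)$, then on an extension of the probability space there is $(Y_1,\dots,Y_N)$ with law in $\Mc(\vmu)$ such that
\[
\E|Y_k^i-X_k^i|\le10\sum_{j\le k}\Q_{\mu_{j,i}}(\eps)\qquad\text{for all }k,i .
\]
\end{proposition}

\begin{proof}
Let $(U_{k,i})$ be independent uniform variables, independent of $(X_1,\dots,X_N)$. We construct $Y_k$ as a Borel function of $X_1,\dots,X_k$ and of the $U_{j,i}$ with $j\le k$. For $k=1$, use optimal couplings and \eqref{eq:ZW}.

Suppose that $Y_1,\dots,Y_k$ have been constructed, and set $V:=(X_1,\dots,X_k,Y_1,\dots,Y_k)$. For each $i$, apply Proposition \ref{prop:step} with $X=Y_k^i$, $Z=X_{k+1}^i$ and $(\mu,\nu)=(\mu_{k,i},\mu_{k+1,i})$. By independence, $B=\E[X_{k+1}^i|X_1,\dots,X_k]$, so $\E|B-X_k^i|\le\eps$. Consequently
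\[
\E|Y_k^i-B|\le\E|Y_k^i-X_k^i|+\eps,\qquad\delta_1\le2\eps,\qquad\delta_2\le\eps .
\]
Realize a minimizer in \eqref{eq:repair} as a function $Y_{k+1}^i$ of $(V,Z,U_{k+1,i})$. Then $Y_{k+1}^i\sim\mu_{k+1,i}$, $\E[Y_{k+1}^i|V]=Y_k^i$, and
\[
\E|Y_{k+1}^i-X_{k+1}^i|\le\E|Y_k^i-X_k^i|+\inf_n\big\{(9n+1)\eps+4\qe_n(\mu_{k+1,i})\big\}.
\]
The infimum is at most $10\Q_{\mu_{k+1,i}}(\eps)$. Since $V$ contains the past of all the assets, $Y$ is a martingale in $\R^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Summing the bounds of Proposition \ref{prop:multi} gives
\begin{equation}\label{eq:upper}
\pp_\eps(\vnu)\le\pp(\vmu)+10NL\,\Q_{\vmu}(\eps)\qquad\text{if }\max_{k,i}\Zc(\nu_{k,i},\mu_{k,i})\le\eps .
\end{equation}

(i) The upper bound follows from \eqref{eq:upper}, as $\Zc\le\Wc$. For the lower bound we argue as in \cite{GO}. Let $X$ have law in $\Mc(\vmu)$, and couple each $X_k^i$ optimally with some $\tilde X_k^i\sim\nu_{k,i}$, using independent noise. The process $X$ remains a martingale when this noise is added to its filtration. Hence
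\[
\E\big|\E[\tilde X_{k+1}-\tilde X_k\,|\,\tilde X_1,\dots,\tilde X_k]\big|\le\E|\tilde X_{k+1}-X_{k+1}|+\E|\tilde X_k-X_k|\le\eps .
\]
So $\tilde X$ has law in $\Mc_\eps(\vnu)$, and $\E\,c(\tilde X)\ge\E\,c(X)-L\eps$.

(ii) Use $\pp\le\pp_\eps$ and apply \eqref{eq:upper} in both directions. By \eqref{eq:ZW}, $\Q_{\vnu}(\eps)\le3\Q_{\vmu}(\eps)$.

(iii) By the convex order, all the $\mu_{k,i}$ satisfy the moment bound. Apply Lemma \ref{lem:grid}.
\end{proof}

\subsection{The lower bound and smooth payoffs: $N=2$ and $d=1$}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
A martingale with equal marginals is constant, so $\pp(\bmu)=0$. Keeping the process constant after the second date reduces the claim to $N=2$.

Take $(\varphi,\psi,H)$ admissible in \eqref{eq:dual}, and set $g:=\varphi+\psi$. The constraint at $x=y$ gives $g\ge0$. Adding the constraints at $(x,y)$ and $(y,x)$ gives
\[
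g(x)+g(y)+\big(H(x)-H(y)\big)(y-x)\ge2|x-y| .
\]
Thus $|x-y|\le g(x)+g(y)$ whenever $|H(x)-H(y)|\le1$.

Cover the range of $H$ by $n:=\lfloor2\|H\|_\infty\rfloor+1$ intervals of length one. In each nonempty preimage, choose a point at which $g$ is within $\eta$ of its infimum over that preimage. The set $G$ of these points satisfies $d_G\le2g+\eta$. Hence $\qe_n(\nu)\le2\nu(g)$, and
\[
\nu(g)+\eps\|H\|_\infty\ge\tfrac12\big(\qe_n(\nu)+(n-1)\eps\big)\ge\tfrac12\big(\Q_\nu(\eps)-\eps\big).
\]
Finally, $\eps\le\qe_1(\nu)$ implies $\Q_\nu(\eps)\ge2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
We may take $L=1$. Let $G_0\subset\R\setminus(-R,R)$ have $n$ points, including $\pm R$. Set
\[
G:=G_0\cup[-R,R],\qquad\phi(y):=\phi_{G_0}(y)+\frac12\int_{-R}^R|y-t|\,dt .
\]
The function $\phi$ is convex and $(n+R)$-Lipschitz.

Take $(\varphi,\psi,H)$ admissible in \eqref{eq:dual}, and put $u_x:=c(x,\cdot)-\varphi(x)$. Define $u_x^G$ by interpolation as before. It has second derivative bounded by $1$ on $(-R,R)$, and its slope jumps by at most $2$ at the points of $G_0$. So $\phi\pm u_x^G$ are convex. Moreover $|u_x-u_x^G|\le2d_G$, so that $u_x^G\in\Uc_{|\cdot|}(\psi+2d_G,x)$.

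Let $\P\in\Mc_\eps(\mu,\nu)$. Apply Lemma \ref{lem:split} to $\psi+2d_G$, with $p=\P_x$. Bound $\xi(x)-\xi(b)$ by $(n+R)|x-b|$, integrate against $\mu$, and let $\eta\to0$. This gives
\[
\E_\P[c]-\mu(\varphi)\le(1+n+R)\eps+\nu(\psi)+4\nu(d_G).
\]
By \eqref{eq:dual} for the unrelaxed problem, we conclude that for all $\eps\ge0$
\[
\pp_\eps(\mu,\nu)-\pp(\mu,\nu)\le(1+n+R)\eps+4\nu(d_G).
\]
Together with \eqref{eq:reduce}, the choice $G_0=\{-R,R\}$ proves the first assertion. For the second, let $R:=\lceil\eps^{-1/(\theta+1)}\rceil$ and take $G_0=G(R,R)$ from Lemma \ref{lem:grid}. Then $n=2R$ and $\nu(d_G)\le(\theta-1)^{-1}R^{-\theta}\int|y|^\theta\nu(dy)$. Optimality was shown in Example \ref{ex:tails}.
\end{proof}

\subsection{Convergence rate analysis: joint marginals}

In $\R^d$ we replace Lemma \ref{lem:env} by a bound on the slopes of dual functions. The starting point is the following compactness statement, proved in Appendix \ref{sec:app}. Statements of this type under irreducibility are used for dual attainment in \cite{BNT,BBST}.

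\begin{lemma}\label{lem:local}
Let $(\mu,\nu)$ be nested or dispersive, with common mean $x_0$, and let $K'\subset U$ be compact. The convex Lipschitz functions $f$ with $f\ge f(x_0)=0$ and $\nu(f)-\mu(f)\le1$ are uniformly bounded on $K'$.
\end{lemma}

\begin{proposition}\label{prop:TV}
In \eqref{eq:repair}, let $\rho(z,y)=\one_{\{z\ne y\}}$, $Z\sim\nu$ and $\E|B-X|\le\eps$. If $(\mu,\nu)$ is nested, then $\rep_\rho\le C\eps$. If it is dispersive, $0<\eps\le1/2$ and $0<t\le1$, then
\[
\rep_\rho\le C\eps\log(1/\eps)/t+4\beta(t).
\]
The constant $C$ depends only on the pair and on the data in Definition \ref{def:pairs}.
\end{proposition}

\begin{proof}
\emph{Step 1: Normalization.} Fix $\psi$ as in Lemma \ref{lem:dual}. Then $f:=\psi^\circ$ is convex and Lipschitz. Given $u\in\Uc_\rho(\psi,x)$ with vector $h$, set $a:=\inf u$ and $\ell(y):=a+h\cdot(y-x)$. Then $0\le u-a\le1$ and $\ell+(u-a)\le\psi$. In particular $\ell\le f$ and $u\le f(x)+1$.

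If $\nu(f)-\mu(f)\ge1$, then $\Psi:=f(X)+1$ satisfies $\E\Psi\le\nu(\psi)$, as required. So assume $\nu(f)-\mu(f)\le1$. If $\ell_0$ is affine, then $u-\ell_0(x)\in\Uc_\rho(\psi-\ell_0,x)$ and $\mu(\ell_0)=\nu(\ell_0)$. We may therefore subtract from $\psi$ a supporting function of $f$ at $x_0$, and assume $f\ge f(x_0)=0$. Define
\[
H(x):=\sup\big\{|\nabla\ell'|_\infty:\ \ell'\text{ affine},\ \ell'\le f,\ \ell'(x)\ge f(x)-1\big\},\qquad m(\lambda):=\mu[H>\lambda].
\]
The function $H$ is finite and upper semicontinuous.

\emph{Step 2: Truncation of the slopes.} For $\lambda>0$, let $g$ be the supremum of the affine minorants $\ell'$ of $f$ with $|\nabla\ell'|_\infty\le\lambda$. It is convex and $\lambda$-Lipschitz. Set $F:=f-g\ge0$ and $\psi':=\min(\psi,g+1)\ge g$. Note that $F=0$ on $\{H\le\lambda\}$. We claim that, for every $p\in\Pc(\R^d)$ with mean $b$,
\begin{equation}\label{eq:claim}
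p(u)\le p(\psi')+\lambda|b-x|+\big(1+F(x)\big)\one_{\{H(x)>\lambda\}} .
\end{equation}
By Jensen's inequality, $g(x)\le p(\psi')+\lambda|b-x|$. If $H(x)>\lambda$, the claim follows from $u\le g(x)+F(x)+1$. If $H(x)\le\lambda$ and $a<f(x)-1$, it follows from $u\le f(x)=g(x)$. In the remaining case $|h|_\infty\le\lambda$, so $\ell\le g$ and $\ell+(u-a)\le\psi'$. Integrating this against $p$ gives \eqref{eq:claim}.

Let $\Psi$ be the right-hand side of \eqref{eq:claim} at $(x,p)=(X,p_V)$. Since $\psi-\psi'\ge(F-1)^+$ and $1+F\le2+(F-1)^+$,
\begin{equation}\label{eq:Delta}
\E\Psi-\nu(\psi)\le\lambda\eps+2m(\lambda)+\mu\big((F-1)^+\big)-\nu\big((F-1)^+\big).
\end{equation}
If $m(\lambda)=0$, then $F=0$ $\mu$-a.e., and the right-hand side is at most $\lambda\eps$.

\emph{Step 3: Nested pairs.} Choose $r>0$ such that the closed $r$-neighbourhood of $K$ lies in $U$. By Lemma \ref{lem:local}, $f\le M_0$ on it, with $M_0$ independent of $\psi$. Hence $H\le\lambda_0:=(M_0+1)/r$ on $K$. This holds for both types of pairs. For a nested pair $m(\lambda_0)=0$, and Lemma \ref{lem:dual} gives $\rep_\rho\le\lambda_0\eps$.

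\emph{Step 4: Dispersive pairs.} Let $\lambda\ge\lambda_0$. Then $F=0$ on $K$, so $\mu((F-1)^+)\le\frac12\nu((F-1)^+)$. Set $\tau:=(2+16dA)/t$. If $H(x)>\lambda+\tau$, there is a signed coordinate vector $e$ such that for all $r\ge0$
\[
f(x+re)\ge f(x)-1+(\lambda+\tau)r,\qquad\text{while}\qquad g(x+re)\le f(x)+\lambda r .
\]
If also $r_e(x)\ge t$, then $F(x+r_e(x)e)-1\ge\tau t-2=16dA$. Summing over $e$ and integrating gives
\[
2dA\,\nu\big((F-1)^+\big)\ge\sum_e\int\big(F(x+r_e(x)e)-1\big)^+\mu(dx)\ge16dA\big(m(\lambda+\tau)-\beta(t)\big).
\]
So \eqref{eq:Delta} becomes
\[
\E\Psi-\nu(\psi)\le\lambda\eps+2m(\lambda)-4m(\lambda+\tau)+4\beta(t).
\]
Let $n:=\lceil\log_2(1/\eps)\rceil$ and $\lambda_j:=\lambda_0+j\tau$. If $m(\lambda_j)\le2m(\lambda_{j+1})$ for some $j<n$, take $\lambda=\lambda_j$. Otherwise $m(\lambda_n)\le2^{-n}\le\eps$, and we take $\lambda=\lambda_n$. In both cases $\E\Psi-\nu(\psi)\le(\lambda_n+2)\eps+4\beta(t)$. This bound does not depend on $\psi$, so Lemma \ref{lem:dual} concludes.
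\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
We correct the steps one at a time. Suppose that $\P\in\Mc_\eps(\bmu)$ and that $(S_1,\dots,S_k)$ is already a $\P$-martingale. Apply Proposition \ref{prop:TV} with $V=(S_1,\dots,S_k)$, $X=S_k$ and $Z=S_{k+1}$, and let $Y$ be a minimizer. Let $\alpha-\alpha'$ be the Jordan decomposition of $\law(V,Z)-\law(V,Y)$. The measures $\alpha$ and $\alpha'$ have mass at most $\rep_\rho$, and they have the same last marginal. Also $\alpha$ has a density $s=s(S_1,\dots,S_{k+1})\in[0,1]$ with respect to $\law(V,Z)$.

Glue $\alpha'$ to the law of $(S_{k+1},\dots,S_N)$ under $s\P$, making past and future conditionally independent given $S_{k+1}$. Call the result $\P''$, and set $\P':=(1-s)\P+\P''$. Then $\P'$ has marginals $\bmu$ and is within total variation distance $\rep_\rho$ of $\P$. Under $\P'$, the vector $(S_1,\dots,S_{k+1})$ has the law of $(V,Y)$, so it is a martingale.

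Let $k<j<N$, and let $h(S_1,\dots,S_j)$ satisfy $|h|_\infty\le1$. Let $\bar h(S_{k+1},\dots,S_j)$ be its average over the first $k$ arguments under $\alpha'(\,\cdot\,|S_{k+1})$. Then
\[
\E_{\P'}\big[h\cdot(S_{j+1}-S_j)\big]=\E_\P\big[\big((1-s)h+s\bar h\big)\cdot(S_{j+1}-S_j)\big]\le\eps,
\]
because $(1-s)h+s\bar h$ is $\Fc_j$-measurable and bounded by one. Thus $\P'\in\Mc_\eps(\bmu)$. After $N-1$ corrections we reach $\Mc(\bmu)$, and adding the distances proves both total variation bounds.

In case (i), the measures $\mu_1,\dots,\mu_{N-1}$ have bounded support. So $c-c(0,\dots,0,x_N)$ is bounded by $CL$ on the supports, while the expectation of $c(0,\dots,0,S_N)$ is fixed by $\mu_N$. Hence $\pp_\eps(\bmu)-\pp(\bmu)\le CL\eps$, and \eqref{eq:reduce} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MW}]
Steps 1 and 2 of the proof of Proposition \ref{prop:TV} apply to any pair $\mu\preceq\nu$. We bound $H$ directly. Write $\pi_x=\kappa\nu+(1-\kappa)q_x$, where $q_x$ is a probability measure. Since $f(x_0)=0$, Jensen's inequality gives $f(x)\le(1-\kappa)q_x(f)=\pi_x(f)-\kappa\nu(f)$. Integrating, we find $\kappa\nu(f)\le\nu(f)-\mu(f)\le1$.

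Let $\ell\le f$ be affine with $\ell(x)\ge f(x)-1$. Then $\nu(\ell^+)\le\kappa^{-1}$, and
\[
-1\le\ell(x)=\pi_x(\ell)\le\kappa^{-2}-\kappa\,\nu(\ell^-).
\]
Hence $\nu(|\ell|)\le3\kappa^{-3}$, and $H\le3/(\kappa^3s)$ $\mu$-a.e. By \eqref{eq:Delta}, $\rep_\rho\le3\eps/(\kappa^3s)$.

Moreover $|x|\le\int|y|\,\pi_x(dy)\le M/\kappa$ $\mu$-a.e., so $|c(x,y)-c(0,y)|\le LM/\kappa$. Therefore $\pp_\eps(\mu,\nu)-\pp(\mu,\nu)\le6LM\eps/(\kappa^4s)$. Combine this with \eqref{eq:transfer}, and exchange the two pairs.
\end{proof}

\subsection{Arbitrarily slow convergence}

As in the example of \cite{BJ}, a thin second coordinate imposes constraints on martingales which approximate martingales can ignore. We use this effect at infinitely many scales, and then perturb the pair to make it irreducible.

\begin{proof}[Proof of Theorem \ref{thm:slow}]
\emph{Step 1: Blocks.} For $j\ge1$, choose decreasing $\delta_j\in(0,2^{-j})$ with $w(\delta_j)\le2^{-j}$. Define strictly decreasing heights by $t_0:=2$, $t_{2j-1}:=2^{-j}+\delta_j$ and $t_{2j}:=2^{-j}$. Block $j$ has two sources, $(-1,t_{2j-1})$ and $(1,t_{2j})$. Let $\mu$ give mass $2^{-j-1}$ to each of them.

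Let $\gamma_j^0$ move each of these two sources by $(\pm2,0)$, with equal probabilities. Its four targets have abscissae $-3,-1,1,3$, and each has mass $2^{-j-2}$. Let $\gamma_j^1$ send the source with abscissa $s=\pm1$ to the targets with abscissae $s$, $3s$, $-3s$, with probabilities $\frac12$, $\frac13$, $\frac16$. Then $\gamma_j^1$ has the same marginals as $\gamma_j^0$. It preserves the horizontal mean of each source, and it moves mass vertically by at most $\delta_j$. Moreover
\[
\gamma_j^0(c)=16\cdot2^{-j},\qquad\gamma_j^1(c)=48\cdot2^{-j}.
\]

\emph{Step 2: Irreducibility.} Let $\gamma^0:=\sum_j\gamma_j^0$, and let $T$ consist of all the targets and the point $(0,2)$. Each source $x$ lies in the interior of the convex hull of $T$. So for each $y\in T$ there is a finitely supported probability measure $\alpha_{x,y}$ on $T$ which has mean $x$ and charges $y$. Put
\[
\gamma:=\gamma^0+\sum_{x,y}b_{x,y}\,\delta_x\otimes\Big(\alpha_{x,y}-\tfrac12\delta_{x+(2,0)}-\tfrac12\delta_{x-(2,0)}\Big),
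\]
with $b_{x,y}>0$ and $\sum_yb_{x,y}\le\mu[\{x\}]$. Let $\nu$ be the second marginal of $\gamma$. Then $\gamma\in\Mc(\mu,\nu)$ and each $\gamma_x$ charges all of $T$, so the pair is irreducible.

Let $a_j$ be the smallest gap between the heights $t_{2j-2},\dots,t_{2j+1}$, and set $\eta_j:=2^{-j-3}/(1+4a_j^{-2})$. Let $E_j:=\{(x,y):\min(x_2,y_2)<t_{2j-2}\}$. Each term of the countable sum above charges only finitely many $E_j$. We can therefore take the $b_{x,y}$ so small that $|\gamma-\gamma^0|(E_j)\le\eta_j$ for all $j$.

\emph{Step 3: Every $\pi\in\Mc(\mu,\nu)$ dominates $\frac12\gamma_j^0$.} Consider the convex function $\Phi(y):=((t_{2j-2}-y_2)^+)^2$, which takes values in $[0,4]$ on the supports. As $\gamma^0$ preserves heights,
\[
\int\big(\Phi(y)-\Phi(x)-\nabla\Phi(x)\cdot(y-x)\big)\,d\pi=\nu(\Phi)-\mu(\Phi)=\int\big(\Phi(y)-\Phi(x)\big)\,d(\gamma-\gamma^0)\le4\eta_j .
\]
The first integrand is nonnegative. It is at least $a_j^2$ if $y$ is a target of block $j$ and $x$ is a source at a different height. Such a target has $\nu$-mass at least $2^{-j-2}-\eta_j$, and it receives at most $4\eta_j/a_j^2$ from other heights. So it receives at least $2^{-j-3}$ from the only source at its own height, as claimed.

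\emph{Step 4: Conclusion.} For $\pi\in\Mc(\mu,\nu)$, the measure $\pi+\frac12(\gamma_j^1-\gamma_j^0)$ lies in $\Mc_{\delta_j}(\mu,\nu)$. Hence $\pp_{\delta_j}(\mu,\nu)-\pp(\mu,\nu)\ge16\cdot2^{-j}$. For $\delta_{j+1}\le\eps\le\delta_j$, this gives $\pp_\eps(\mu,\nu)-\pp(\mu,\nu)\ge8\cdot2^{-j}\ge w(\eps)$.
\end{proof}

\section{Summary and possible extensions}\label{sec:summary}

For single-asset marginals, and in particular on the line, Theorems \ref{thm:main} and \ref{thm:lower} identify the worst-case error of the relaxed \textsf{LP} scheme, up to a factor depending on $N$ and $d$. Under the moment conditions of Section \ref{sec:num}, the optimal orders are $1/n$ with $n$ atoms per marginal and $n^{-1/4}$ with $n$ samples. For joint marginals, Theorem \ref{thm:slow} rules out a general rate, and Theorem \ref{thm:joint} gives linear or almost linear rates under conditions on the marginals alone.

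Three questions are not settled here.
\begin{itemize}
\item The constants in Theorem \ref{thm:main} are polynomial in $N$, but we have not determined their optimal growth.
\item We do not know whether a logarithmic factor is necessary for Gaussian marginals.
\item The conditions of Theorem \ref{thm:joint} are only sufficient. A characterization of the joint marginals which admit a polynomial rate is still missing.
\end{itemize}

\appendix
\section{Supplementary proofs}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
The set $\Pi$ of couplings of $\law(V,Z)$ and $\nu$ is convex and weakly compact. For a bounded continuous $\R^d$-valued function $h$, set
\[
\Phi(\gamma,h):=\E_\gamma\big[\rho(Z,Y)-h(V)\cdot(Y-X)\big].
\]
This is affine in each argument. It is lower semicontinuous in $\gamma\in\Pi$, since the laws of $X$ and $Y$ are fixed and integrable. The supremum over $h$ equals $\E_\gamma\rho(Z,Y)$ if $\E_\gamma[Y|V]=X$, and $+\infty$ otherwise. The constraint can be met, by Strassen's theorem. So $\rep_\rho$ is attained, and the minimax theorem \cite{Fan} gives $\rep_\rho=\sup_h\min_\gamma\Phi(\gamma,h)$.

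Fix $h$ and let $C:=\sup|h|_\infty$. Adding $C(|x|+|y|)$ makes the cost nonnegative and lower semicontinuous. For such a cost, Kantorovich duality holds with bounded continuous potentials \cite[Theorem 5.10]{Villani}. Removing the added terms, we see that $\min_\gamma\Phi(\gamma,h)$ is a supremum of quantities $\E\,\varphi(V,Z)-\nu(\psi)$. Here $\varphi$ and $\psi$ are continuous with linear growth, $\psi$ is bounded below, and
\[
\varphi(v,z)\le u_v(z):=\inf_y\big\{\rho(z,y)+\psi(y)-h(v)\cdot(y-x)\big\},
\]
where $x$ is the subvector of $v$ corresponding to $X$. For either choice of $\rho$, the function $u_v$ is finite, continuous and $1$-Lipschitz for $\rho$. Taking $y=z$ shows that $u_v\in\Uc_\rho(\psi,x)$. Hence $\E\,\varphi(V,Z)\le\E\Psi\le\nu(\psi)+a$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
In both cases $2\mu\le\nu$ outside $K$, so $\mu[K]>0$. We may assume $K\subset K'$. If the claim fails, rescaling gives convex Lipschitz functions $f_n\ge f_n(x_0)=0$ with $\max_{K'}f_n=1$ and $\nu(f_n)-\mu(f_n)\to0$. Since $\mu(f_n)\le1+\frac12\nu(f_n)$, the sequence $\nu(f_n)$ is bounded.

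The means of the probability measures that have a bounded density with respect to $\nu$ form a convex set, whose closure contains $\supp\nu$. This set therefore contains $U$. By Jensen's inequality, $(f_n)$ is pointwise bounded on $U$. So a subsequence converges locally uniformly on $U$ to a convex function $f$. This function is not affine, since $f\ge0$, $f$ vanishes at $x_0\in U$, and $\max_{K'}f=1$.

Let $\bar f$ be the supremum, on $\R^d$, of the affine functions which support $f$ at points of $U$. If $\ell$ supports $f$ at $x\in U$ and $y\in\R^d$, then for small $t>0$
\[
f_n(y)\ge f_n(x)+\frac{f_n(x+t(y-x))-f_n(x)}t,
\]
and the limit of the right-hand side is at least $\ell(y)$. Thus $\bar f\le\liminf f_n$ everywhere.

Let $\pi$ be the coupling from Definition \ref{def:pairs}. The functions $\pi_x(f_n)-f_n(x)$ are nonnegative, and their $\mu$-integrals tend to zero. Two applications of Fatou's lemma give $\pi_x(\bar f)\le f(x)$ for $\mu$-a.e.\ $x\in K$. Choose such an $x$ for which $\pi_x$ has mean $x$ and $\nu\ll\pi_x$, and let $\ell$ support $f$ at $x$. Since $\bar f\ge\ell$ and $\pi_x(\ell)=f(x)$, we have $\bar f=\ell$ $\pi_x$-a.e., hence $\nu$-a.e. Jensen's inequality for measures with bounded density now gives $f\le\ell$ on $U$. So $f=\ell$ on $U$, a contradiction.
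\end{proof}

The last lemma is an explicit form of Pierce's quantization bound, see \cite{GL}.

\begin{lemma}\label{lem:grid}
Let $\theta>1$, $R>0$, let $m\ge1$ be an integer, and set $G(R,m):=\{\pm R(m/j)^{1/(\theta-1)}:1\le j\le m\}$. Then
\[
d_{G(R,m)}(y)\le\frac{|y|^\theta}{(\theta-1)R^{\theta-1}m}\qquad\text{for }|y|\ge R .
\]
If $s>0$, $\int|y|^\theta\nu(dy)\le s^\theta$ and $\theta':=\theta/(\theta-1)$, then $\qe_{4m}(\nu)\le\theta's/m$ and $\Q_\nu(\eps)\le4\eps+4\sqrt{\theta's\eps}$.
\end{lemma}

\begin{proof}
The convex function $v(y):=(R/y)^{\theta-1}$ maps the positive grid points to the numbers $j/m$. Let $y\ge R$, and let $g$ be the largest grid point with $g\le y$. Then $1/m\ge v(g)-v(y)\ge|v'(y)|(y-g)$, which is the first claim.

For the second, add to $G(s,m)$ the points $js/m$ with $|j|<m$. The resulting set $G$ has fewer than $4m$ points, and $\nu(d_G)\le s/m+s/((\theta-1)m)=\theta's/m$. For $\eps>0$, take $m=\lceil\frac12\sqrt{\theta's/\eps}\,\rceil$ to obtain the bound on $\Q_\nu$.
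\end{proof}

\end{document}
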